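\documentclass[aps,preprint,amssymb,amsmath,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{The volume that von Neumann's spaces were missing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The translation-invariant integrals on a Hilbert space that obey Fubini's theorem are classified by traces. It follows that von Neumann's continuous dimension and Parisi's analytically continued volumes describe the same space.
\end{abstract}
\maketitle

Parisi \cite{Parisi} asked for a vector space whose dimension $D$ is not an integer, in which volumes can be computed and on which matrices act. Segre \cite{Segre} answered that the relative dimension of Murray and von Neumann \cite{MvN} already provides such a space. He rejected Parisi's own proposal, which was to continue the volumes of $\R^D$ analytically in $D$. His note, however, attaches no volume to von Neumann's space.

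I prove that this space carries an integral, that two elementary axioms force the integral, and that it extends the one given by analytic continuation. The axioms mention neither a dimension nor a trace: both are conclusions (Theorem \ref{main}). The integral obeys the change of variables formula for linear and for nonlinear maps, with the Fuglede--Kadison determinant \cite{FK} in the Jacobian (Theorems \ref{linear} and \ref{nonlinear}). It also gives volumes to sets (Theorems \ref{borel} and \ref{balls}).

The closest earlier work is the rigorous theory of dimensional regularization \cite{Wilson,Collins,Etingof}; see also \cite{Weinzierl,Ballus}. It integrates functions of scalar products, and its uniqueness theorem assumes rotation invariance and scaling with a prescribed $D$. Connes and Marcolli \cite{CM} and Jordans \cite{Jordans} realize the radial Gaussian integral $(\pi/\lambda)^{D/2}$, for $D>0$, as the heat trace of a semifinite spectral triple. For a commutative algebra, homogeneous forms and a positive trace, formula (\ref{gauss}) below is essentially the Laplace transform of the measure of Tsilevich, Vershik and Yor \cite{TVY}. Sakbaev's invariant measure on Hilbert space \cite{Sakbaev} is a different object, built on infinite products of intervals.

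I borrow four ideas. Integrating superpositions of Gaussians term by term is usual \cite{Parisi,AHK}. Deriving uniqueness from Fubini's theorem is classical for Haar measure. Lemma \ref{glimm} is a real form of Glimm's lemma \cite{Glimm}. Theorem \ref{nonlinear} is an analogue of results of Ramer and Getzler on Wiener space \cite{Ramer,Getzler}.

\bigskip

Let $H\ne0$ be a separable real Hilbert space and $A$ a norm-closed real $*$-algebra of operators on $H$ containing $1$. The elements of $A$ are the \textbf{matrices} of the geometry. A complex C$^*$-algebra or von Neumann algebra is included by forgetting the complex structure. Below, $i$ always belongs to a new complexification, to which $\la\cdot,\cdot\ra$ is extended bilinearly.

A \textbf{quadratic polynomial} is a function on $H$ of the form
\[
q(x)=\la Sx,x\ra+\la b,x\ra+c,\qquad S\in A_{sa}+iA_{sa},\quad b\in H\otimes\C,\quad c\in\C .
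\]
These form a Banach space $\cQ$ with norm $\|S\|+\|b\|+|c|$. Let $\cG\subset\cQ$ be the open set where $\re S$ is positive and invertible. For $q\in\cG$ put
\[
w=1+\|S\|+\|(\re S)^{-1}\|+\|b\|,\qquad m=\sup_H|e^{-q}|,\qquad q^*=c-\tfrac14\la S^{-1}b,b\ra .
\]
The number $q^*$ is the critical value of $q$. It satisfies
\begin{equation}\label{crit}
|e^{-q^*}|\le m .
\end{equation}
Indeed, after a translation $b=i\beta$ with $\beta$ real. Then $m=e^{-\re c}$ and $\re\la S^{-1}\beta,\beta\ra\ge0$.

A \textbf{test function} is a superposition
\begin{equation}\label{super}
F(x)=\int_{\cG}e^{-q(x)}\,d\mu(q),\qquad \|\mu\|_N:=\int w^Nm\,d|\mu|<\infty\ \text{ for all }N,
\end{equation}
where $m\mu$ is a complex Borel measure carried by a separable set. With the seminorms $\|F\|_N=\inf\|\mu\|_N$, the infimum being over all representations of $F$, the test functions form a Fr\'echet space $\cS$. Point evaluations are continuous on it.

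\begin{lemma}\label{basic}
(a) The map $q\mapsto e^{-q}$ from $\cG$ to $\cS$ is holomorphic, and its $k$-th derivative has $N$-th seminorm at most $C_{k,N}w^{N+4k}m$. In particular (\ref{super}) converges in $\cS$.

(b) Multiplication $\cQ\times\cS\to\cS$ is continuous. For real $h\in\cQ$ one has $\|e^{ih}F\|_N\le(1+\|h\|)^N\|F\|_N$.

(c) For $F\in\cS$, the map $(g,v)\mapsto F(g\,\cdot+v)$ is smooth from $GL(A)\times H$ to $\cS$.

(d) If $f$ is a Schwartz function and $h_1,\dots,h_r\in\cQ$ are real, then $f(|x|^2,h_1,\dots,h_r)\in\cS$.
\end{lemma}

\noindent\textit{Proof.} Let $x_0$ minimize $\re q$, so that $1+|x_0|\le w^2$. If $h\in\cQ$ and $\|h\|\le w^{-4}/4$, then
\[
|h(x)|\le\|h\|(1+|x|)^2\le\tfrac12+|x-x_0|^2/(2w).
\]
Hence $q+h\in\cG$, $m(q+h)\le2m(q)$ and $w(q+h)\le4w(q)$. Cauchy's formula
\[
\frac{(-h)^k}{k!}\,e^{-q}=\frac1{2\pi}\int_0^{2\pi}e^{-q-e^{i\theta}h}\,e^{-ik\theta}\,d\theta
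\]
now gives (a) and the first claim of (b). The second claim of (b) is immediate.

An affine substitution preserves $m$, multiplies $w$ by a locally bounded factor, and has derivatives in $(g,v)$ of size $O(w)$. So (c) follows from (a).

For (d), take a dyadic partition of unity $\chi_j(t_0)$, $j\ge0$, with $\chi_j$ supported where $1+|t_0|\asymp2^j$. Put $f_j=\chi_jf\exp(2^{-j}t_0)$. Each Schwartz seminorm of $f_j$ decreases faster than any power of $2^{-j}$. Fourier inversion of the $f_j$ writes the function as a superposition with $m=1$ and $w=O(2^j+|\xi|)$, where $\xi$ is the frequency. \hfill$\square$

\smallskip

An \textbf{integral} is a nonzero continuous linear functional $I$ on $\cS$ with two properties:
\begin{itemize}
\item[(T)] $I$ is invariant under the translations of $H$.
\item[(F)] For every positive invertible $T\in M_2(A)$, the two iterated integrals of $\exp(-\la T(x,y),(x,y)\ra)$ are equal.
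\end{itemize}
Axiom (F) makes sense: by (T) and completion of the square, the inner integral is a multiple of a Gaussian.

A \textbf{dimension trace} is a bounded real-linear map $\tau:A\to\C$ such that $\tau(aa')=\tau(a'a)$, $\tau(a^*)=\tau(a)$, and $\tau(p)=\mathrm{rank}\,p$ for every projection $p\in A$ of finite rank. I extend it complex-linearly and put $D=\tau(1)$.

\begin{theorem}\label{main}
For each dimension trace $\tau$ there is a unique integral $I_\tau$ with
\begin{equation}\label{gauss}
I_\tau(e^{-q})=\pi^{D/2}\exp\big(-\tfrac12\tau(\log S)-q^*\big),\qquad q\in\cG .
\end{equation}
Every integral is a constant multiple of $I_\tau$ for exactly one dimension trace $\tau$.
\end{theorem}

An integral thus defines a \textbf{dimension function} $d(p)=\tau(p)$ on projections. By Theorem \ref{linear} below, stretching the subspace $pH$ by $\lambda$ multiplies volumes by $\lambda^{d(p)}$.

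Suppose that $A$ is a factor. The bounded traces of a finite factor are the multiples of its normalized trace $\mathrm{tr}$, and an infinite factor has no nonzero bounded trace \cite[Ch.~8]{KR}. Up to normalization, the integrals are therefore as follows:
\begin{itemize}
\item \textbf{Type $I_n$, $H$ finite-dimensional.} There is only Lebesgue's integral.
\item \textbf{Type $I_n$, $H$ infinite-dimensional.} There is one integral for each $D\in\C$, and $d$ has range $\{0,D/n,\dots,D\}$.
\item \textbf{Type $II_1$.} There is one integral for each $D\in\C$, and $d=D\,\mathrm{tr}$ is the Murray--von Neumann relative dimension. For $D>0$ its range is $[0,D]$.
\item \textbf{Types $I_\infty$, $II_\infty$, $III$.} If $A$ contains a nonzero operator of finite rank, there is no integral. Otherwise there is exactly one, and $d=0$.
\end{itemize}
So a factor admits a volume of nonzero dimension exactly when it is finite, and the dimensions of subspaces are then von Neumann's.

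\bigskip

I first prove \textbf{uniqueness}. Let $I$ be an integral and put $\gamma(S)=I(e^{-\la S\cdot,\cdot\ra})$, which is holomorphic by Lemma \ref{basic}.

For fixed $S$, the quantity $e^{q^*}I(e^{-q})$ is independent of $c$ and entire in $b$. By (T) it is unchanged under $b\mapsto b+2Sv$ for $v\in H$, hence also for $v\in H\otimes\C$. As $S$ is invertible,
\[
I(e^{-q})=\gamma(S)\,e^{-q^*}.
\]
Since $I\ne0$, the identity theorem shows that $\gamma$ cannot vanish on an open subset of the cone of positive invertible elements of $A$.

Let $a,a'$ lie in this cone, and let $k\in A$ have $\|k\|<1$. Apply (F) to the matrix with diagonal entries $a,a'$ and upper right entry $a^{1/2}ka'^{1/2}$. This gives
\begin{equation}\label{fe}
\gamma(a)\,\gamma\big(a'^{1/2}(1-k^*k)a'^{1/2}\big)=\gamma(a')\,\gamma\big(a^{1/2}(1-kk^*)a^{1/2}\big).
\end{equation}
If $\gamma(a')=0$, choose $a$ with $\gamma(a)\ne0$. Then $\gamma$ vanishes on all elements strictly between $0$ and $a'$, which is impossible. So I may normalize $\gamma(1)=1$.

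Define $\tau=-2\,d\gamma(1)$ on $A_{sa}$, and extend it by $\tau(k)=\tau((k+k^*)/2)$. Taking $a=a'=1$ in (\ref{fe}) and letting $k\to0$ along a ray gives $\tau(k^*k)=\tau(kk^*)$. By polarization, $\tau$ is a trace.

Taking $a=1$ and $k=k^*$ gives $\gamma(a'^{1/2}ua'^{1/2})=\gamma(a')\gamma(u)$ for invertible $u$ with $0\le u\le1$. By analyticity this holds for all $u$ in the cone. Thus $s\mapsto\gamma(a^s)$ is multiplicative, and its derivative at $0$ is $-\tau(\log a)/2$. Hence $\gamma(S)=\exp(-\tau(\log S)/2)$ for real $S$, and by holomorphy for all $S$. This formula also shows that $\tau$ is unique.

Finally, let $p\in A$ be a projection of rank $n<\infty$. For $\lambda>0$,
\[
e^{-|x|^2}=(\lambda/\pi)^{n/2}\int_{pH}e^{-|x|^2-\lambda|px-v|^2}\,dv .
\]
The exponent on the right has critical value $\lambda|v|^2/(1+\lambda)$, so this is a representation of the form (\ref{super}). Applying $I$ gives $(1+\lambda)^{(n-\tau(p))/2}=1$ for all $\lambda>0$. Hence $\tau(p)=n$.

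\bigskip

I now prove \textbf{existence}. Fix a dimension trace $\tau$ and write $\Lambda(q)$ for the right side of (\ref{gauss}). For any operator with $\re S\ge1/w$ and $\|S\|\le w$, where $w\ge1$,
\begin{equation}\label{log}
\log S=\int_0^\infty\big((1+u)^{-1}-(S+u)^{-1}\big)\,du,\qquad \|\log S\|\le3\log(1+w)+2 .
\end{equation}
The bound follows by splitting the integral at $u=w$. With (\ref{crit}) it gives $|\Lambda|\le Cw^Nm$ for some $N$.

The difficulty is that a test function has many representations (\ref{super}). It must be shown that $\int\Lambda\,d\mu$ does not depend on the choice.

Since $\tau$ is bounded, the finite-rank projections of $A$ have bounded rank, so there is a largest one, $p_0$. Every compact $a\in A$ satisfies $a=p_0ap_0$. Applying this to $ap_0$ for arbitrary $a\in A$ shows that $p_0$ is central. Put
\[
H_1=(1-p_0)H,\qquad A_1=(1-p_0)A,\qquad S_1=(1-p_0)S .
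\]
The algebra $A_1$ contains no nonzero compact operator, and $\tau=\Tr$ on $p_0A$. If $H_1=0$, then (\ref{gauss}) is Lebesgue's integral, so assume $H_1\ne0$.

\begin{lemma}\label{glimm}
Let $\rho$ be a unital $*$-representation of a separable unital closed $*$-subalgebra $B\subset A_1$ on a real Hilbert space $K$, and let $y\in K$. There is a weakly null sequence $y_n\in H_1$ with $\la ay_n,y_n\ra\to\la\rho(a)y,y\ra$ for all $a\in B_{sa}$.
\end{lemma}

\noindent\textit{Proof.} By scaling and a diagonal argument, it suffices to treat $|y|=1$ and finitely many $a_j$. Let $\Sigma$ be the set of limits of $(\la a_jy_n,y_n\ra)_j$ along weakly null sequences of unit vectors. It is compact. It is convex, because the cross terms between two such sequences tend to zero after passing to a subsequence of one of them.

The maximum of $\sum s_jt_j$ over $t\in\Sigma$ is the top $\lambda$ of the essential spectrum of $a=\sum s_ja_j$. The operator $(a-\lambda)_+\in A_1$ is compact, hence zero. So $\rho(a)\le\lambda$. As $s$ is arbitrary, $(\la\rho(a_j)y,y\ra)_j\in\Sigma$. \hfill$\square$

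\begin{lemma}\label{null}
If $\mu$ represents the zero function, then $\int\Lambda\,d\mu=0$.
\end{lemma}

\noindent\textit{Proof.} Choose $B$ as in Lemma \ref{glimm} so that $S_1\in B\otimes\C$ for $\mu$-almost every $q$. Call a measure \textbf{null} if it is carried by such $q$ and represents the zero function. Call a Borel function $\varphi(S_1)$, bounded by some $Cw^N$, a \textbf{multiplier} if $\varphi\nu$ is null whenever $\nu$ is null.

Multipliers form an algebra. By dominated convergence, this algebra is closed under pointwise limits with a common bound $Cw^N$, and under dominated integrals over a parameter.

\textit{Step 1.} The function $\exp(-\la\rho(S_1)y,y\ra)$ is a multiplier. Indeed, Lemma \ref{glimm} gives
\[
q(x+y_n)\to q(x)+\la\rho(S_1)y,y\ra ,
\]
and $|e^{-q(x+y_n)}|\le m$.

\textit{Step 2.} Let $V\subset K$ have dimension $n<\infty$, and let $Z$ be the compression of $\rho(S_1)$ to $V$. It is a complex symmetric matrix with $\re Z\ge1/w$ and $\|Z\|\le w$. I claim that $\Psi(Z)$ is a multiplier whenever $\Psi$ is holomorphic on $\{\re Z>0\}$ and bounded by a polynomial in $\|Z\|$ and $\|(\re Z)^{-1}\|$.

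The entries of $Z$ are multipliers, by polarization and because $\la Zy,y\ra$ is the limit of $(1-e^{-t\la Zy,y\ra})/t$ as $t\downarrow0$. Another multiplier is
\[
\det(1+Z)^{-1}=\pi^{-n}\int_{V\times V}e^{-\la(1+Z)y,y\ra-\la(1+Z)y',y'\ra}\,dy\,dy' .
\]
By Cramer's rule, the entries of $W=(1-Z)(1+Z)^{-1}$ are multipliers.

The Cayley transform $Z\mapsto W$ maps $\{\re Z>0\}$ onto the open unit ball of symmetric matrices, and
\[
1-W^*W=4(1+Z^*)^{-1}(\re Z)(1+Z)^{-1}.
\]
Hence $\Psi(Z)=\psi(W)$ with $\psi$ holomorphic and $|\psi(W)|\le C(1-\|W\|)^{-N}$. The same identity gives $(1-\|W\|)^{-1}\le Cw^3$. For $r<1$, the function $\psi(rW)$ is a uniform limit of polynomials on the ball, so it is a multiplier. Letting $r\uparrow1$ proves the claim.

\textit{Step 3.} The function $\exp(-\tau(\log S_1)/2)$ is a multiplier. Extend the real and imaginary parts of $\tau|_{B_{sa}}$ to Hermitian functionals on $B\otimes\C$, and apply the Jordan decomposition and the GNS construction. This gives a representation $\rho$ on a separable space $K$, regarded as real, with
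\[
\tau(a)=\sum_{j=1}^4\lambda_j\la\rho(a)y_j,y_j\ra\qquad(a\in B_{sa}).
\]
Let $V_n\subset K$ be increasing finite-dimensional subspaces that contain the $y_j$ and have dense union. Let $Z_n$ be the compression of $\rho(S_1)$ to $V_n$. By Step 2 and (\ref{log}), the functions
\[
\exp\Big(-\tfrac12\sum_j\lambda_j\la(\log Z_n)y_j,y_j\ra\Big)
\]
are multipliers with a common bound. Extend $Z_n$ by $1$ on $V_n^\perp$. Then $Z_n\to\rho(S_1)$ strongly, and the real parts are uniformly positive. So the resolvents in (\ref{log}) converge strongly, and therefore the logarithms do. This proves Step 3.

\textit{Step 4.} Now let $V_n\subset H_1$ be increasing finite-dimensional subspaces with dense union, and let $Z_n$ be the compression of $S_1$ to $V_n$. By Steps 2 and 3, the measure
\[
\exp\big(\tfrac12\Tr\log Z_n-\tfrac12\tau(\log S_1)\big)\,\mu
\]
is null. Integrate the zero function that it represents over $p_0H\oplus V_n$ with Lebesgue measure. The classical Gaussian formula cancels the factor containing $Z_n$ and leaves
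\[
\int\exp\big(-\tfrac12\tau(\log S)-q_n^*\big)\,d\mu=0 ,
\]
where $q_n^*$ is the critical value of $q$ restricted to $p_0H\oplus V_n$. As in Step 3, $q_n^*\to q^*$. By (\ref{crit}), $|e^{-q_n^*}|\le m$. Dominated convergence finishes the proof. \hfill$\square$

\smallskip

Thus $I_\tau(F)=\int\Lambda\,d\mu$ is a well-defined continuous functional. It satisfies (T), because translations preserve $S$ and $q^*$. Axiom (F) is part (b) of the next theorem, applied to $M_2(A)$ with the trace $\tau\otimes\Tr$. This will complete the proof of Theorem \ref{main}.

\bigskip

I turn to the \textbf{action of matrices}. From now on $I=I_\tau$. For $g\in GL(A)$ put
\[
\Delta(g)=\exp\big(\tfrac12\tau(\log g^*g)\big).
\]
For a $II_1$ factor this is the $D$-th power of the Fuglede--Kadison determinant.

\begin{theorem}\label{linear}
Let $F\in\cS$.

(a) For $g\in GL(A)$ and $v\in H$ one has $\Delta(g)\,I(F(g\,\cdot+v))=I(F)$.

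(b) Let $p\in A$ be a projection. Integrating $F$ over $pH$, with the restriction of $\tau$ to $pAp$, gives a test function on $(1-p)H$ whose integral is $I(F)$.
\end{theorem}

\noindent\textit{Proof.} Differentiating (\ref{log}) and using the trace property gives $d\,\tau(\log S)=\tau(S^{-1}dS)$. So $\tau(\log g^*Sg)-\tau(\log S)$ is constant in $S$, and therefore
\begin{equation}\label{mult}
\tau(\log g^*Sg)=\tau(\log S)+\tau(\log g^*g).
\end{equation}
Affine substitutions preserve $q^*$, so (a) follows.

For (b), let $S$ have diagonal blocks $a,a'$ and upper right block $\beta$. Integration over $x\in pH$ turns $e^{-q}$ into
\[
\pi^{\tau(p)/2}\exp(-\tau(\log a)/2)\,e^{-q'(y)},
\]
where $q'(y)$ is the critical value of $q(\cdot,y)$. The polynomial $q'$ has matrix $S'=a'-\beta^{T}a^{-1}\beta$ and critical value $q^*$.

The identity $S(-a^{-1}\beta y,y)=(0,S'y)$ gives $\re S'\ge1/w$. Hence $w(q')\le Cw^3$, while $m(q')\le m$ by (\ref{crit}). So superpositions (\ref{super}) are sent to superpositions of the same kind.

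It remains to show that $\tau(\log S)=\tau(\log a)+\tau(\log S')$. By holomorphy I may take $S$ real. Then $S=g_1^*(a\oplus S')g_1$, where $g_s=1+s\kappa$ and $\kappa=a^{-1}\beta=p\kappa(1-p)$. The derivative of $\tau(\log g_s^*g_s)$ is $2\tau(g_s^{-1}\kappa)=2\tau(\kappa)=0$. Now apply (\ref{mult}). \hfill$\square$

\smallskip

Nonlinear maps are also allowed. Let $h=(h_1,\dots,h_r)$ be real quadratic polynomials. Let $(G,v):\R^r\to GL(A)\times H$ be smooth and equal to a fixed value outside a compact set. Put
\[
\Phi(x)=G(h(x))\,x+v(h(x)),\qquad u_j(t,x)=G(t)^{-1}\big(\partial_jG(t)\,x+\partial_jv(t)\big).
\]
At $t=h(x)$, the derivative of $\Phi$ is $G(t)(1+\sum_ju_j\otimes dh_j)$. This is an element of $GL(A)$ times a finite-rank perturbation of $1$. Its \textbf{Jacobian} is the product of the two determinants:
\[
J(x)=\Delta(G(h(x)))\,\delta(h(x),x),\qquad \delta(t,x)=\det\big(\delta_{jk}+dh_j(x)\,u_k(t,x)\big).
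\]

\begin{theorem}\label{nonlinear}
For every $F\in\cS$ one has $J\cdot(F\circ\Phi)\in\cS$ and $I(J\cdot(F\circ\Phi))=I(F)$. The map $\Phi$ need not be injective.
\end{theorem}

\noindent\textit{Proof.} Put
\[
F_t(x)=\Delta(G(t))\,\delta(t,x)\,F(G(t)x+v(t)).
\]
Each $dh_j\,u_k$ belongs to $\cQ$. By Lemma \ref{basic}, $t\mapsto F_t$ is smooth with values in $\cS$, and it equals a fixed $F_\infty$ outside a compact set. So
\[
F_t=F_\infty+\int e^{i\xi\cdot t}\,\widehat F_\xi\,d\xi,
\]
with $\widehat F_\xi$ rapidly decreasing in $\cS$.

Let $\eta$ be a Schwartz function on $\R^r$ with $\int\eta=1$. By Fourier inversion and Lemma \ref{basic}(b), multiplication by $\chi(t-h)$ is bounded on $\cS$ uniformly in $t$, for every Schwartz function $\chi$. Expanding powers of $t=(t-h)+h$ then shows that $t\mapsto\eta(t-h)F_t$ is rapidly decreasing in $\cS$.

For $y\in H$ put $x_t=G(t)^{-1}(y-v(t))$ and $\psi_y(t)=t-h(x_t)$. Since $\partial_kx_t=-u_k(t,x_t)$, one has $\det\psi_y'(t)=\delta(t,x_t)$. The map $\psi_y$ is a translation outside a compact set, so it has degree one. Therefore
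\[
F(y)=\int R_t(y)\,dt,\qquad R_t(y):=\eta(\psi_y(t))\,\det\psi_y'(t)\,F(y).
\]
By construction $\Delta(G(t))\,R_t(G(t)x+v(t))=\eta(t-h(x))F_t(x)$. So the integral of $R_t$ converges in $\cS$, and Theorem \ref{linear}(a) gives $I(R_t)=I(\eta(t-h)F_t)$. It follows that
\[
I(F)=I\Big(\int\eta(t-h)F_t\,dt\Big)=I\Big(F_\infty+\int\check\eta(\xi)\,e^{i\xi\cdot h}\,\widehat F_\xi\,d\xi\Big),
\]
where $\check\eta(\xi)=\int\eta(s)e^{i\xi\cdot s}ds$.

Replace $\eta$ by $\epsilon^{-r}\eta(\cdot/\epsilon)$ and let $\epsilon\to0$. By Lemma \ref{basic}(b) and dominated convergence, the last argument of $I$ converges in $\cS$. Its limit is $x\mapsto F_{h(x)}(x)=J(x)F(\Phi(x))$. \hfill$\square$

\bigskip

I can now compare this integral with \textbf{analytic continuation}. Every $A$ contains the scalars. On $H^\ell$, for a scalar $\ell\times\ell$ matrix $a$, formula (\ref{gauss}) reads
\[
I\Big(e^{-\sum a_{jk}\la x_j,x_k\ra-\sum\la b_j,x_j\ra}\Big)=\pi^{\ell D/2}(\det a)^{-D/2}\exp\Big(\tfrac14\sum(a^{-1})_{jk}\la b_j,b_k\ra\Big).
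\]
This is the rule of dimensional regularization at $\ell$ loops. By the decomposition in Lemma \ref{basic}(d), the integral of any Schwartz function of scalar products depends only on $D$ and is entire in $D$. It is Lebesgue's integral when $D$ is a positive integer and the external vectors lie in a subspace of dimension $D$.

So the integral forced on von Neumann's space restricts to the one Parisi proposed. The case $A=\R$ of Theorem \ref{main} also shows that Wilson's axioms of scaling and rotation invariance follow from (T) and (F).

\smallskip

Sets can be measured too. In the next statement, $\eta_\epsilon$ is a standard smooth compactly supported mollifier on $\R^{r+1}$.

\begin{theorem}\label{borel}
Let $\tau$ be positive, and let $h=(|x|^2,h_1,\dots,h_r)$ with real $h_j\in\cQ$. For every bounded Borel set $\Omega\subset\R^{r+1}$, the volume of $\{x:h(x)\in\Omega+s\}$, defined by
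\[
V_\Omega(s)=\lim_{\epsilon\to0}I\big((1_\Omega*\eta_\epsilon)(h-s)\big),
\]
exists for almost every $s\in\R^{r+1}$. On the Borel subsets of any bounded set, $\Omega\mapsto V_\Omega$ is countably additive with values in $L^2_{loc}$.
\end{theorem}

\noindent\textit{Proof.} For $f\in C_c^\infty$, write $f(t)=\int\phi(\xi)e^{-t_0-i\xi\cdot t}\,d\xi$. Then
\[
V_f(s):=I(f(h-s))=e^{s_0}\int\phi(\xi)\,e^{i\xi\cdot s}\,\Lambda(|x|^2+i\xi\cdot h)\,d\xi .
\]
The polynomial $|x|^2+i\xi\cdot h$ has $m=1$ and $S=1+ia$ with $a\in A_{sa}$. Since $\re\tau(\log S)=\frac12\tau(\log(1+a^2))\ge0$, we get $|\Lambda|\le\pi^{D/2}$. Plancherel's theorem gives
\[
\|e^{-s_0}V_f\|_{L^2}\le\pi^{D/2}\,\|e^{t_0}f\|_{L^2}.
\]
Thus $V_f$ extends to $f=1_\Omega$, and the extension is countably additive. Finally, $V_{f*\eta_\epsilon}(s)=\int\eta_\epsilon(u)V_f(s+u)\,du$, which converges at every Lebesgue point of $V_f$. \hfill$\square$

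\smallskip

For intersections of spheres, which Parisi singled out, no exceptional set is needed. Let $\mathcal R$ be the ring of bounded sets obtained from balls and half-spaces of $H$ by finitely many Boolean operations.

\begin{theorem}\label{balls}
Let $H$ be infinite-dimensional. For each $D\in\C\setminus\mathbb Z$ there is a finitely additive, isometry-invariant set function $\mathrm{vol}_D$ on $\mathcal R$. For each $E\in\mathcal R$, the function $\mathrm{vol}_D(E)$ is meromorphic in $D$. At large integers $D$ it is the volume of the section of $E$ by a $D$-dimensional subspace containing the centres and normals that define $E$.
\end{theorem}

\noindent\textit{Proof.} Let $V$ be a $k$-dimensional subspace containing those centres and normals, and let $y$ be the projection of $x$ on $V$. The conditions defining $E$ are linear in $y$ and $t=|x|^2$. So $E$ is the preimage of a bounded polyhedral set $\Pi\subset V\times\R$, and $E$ determines the part of $\Pi$ where $t\ge|y|^2$. For $\re D>k$ put
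\[
\mathrm{vol}_D(E)=\frac{\pi^{\lambda+1}}{\Gamma(\lambda+1)}\int_\Pi(t-|y|^2)_+^{\lambda}\,dy\,dt,\qquad \lambda=\frac{D-k}2-1 .
\]
This density is that of $I$, as one checks on Gaussians. By Euler's beta integral, enlarging $V$ does not change the value when $\re D$ is large. Additivity, invariance and the claim about integers then follow from the formula. It remains to continue it to all non-integer $D$.

Let $\Pi$ be a convex polytope of dimension $d$, and let $f$ be a real polynomial of degree at most two on its affine span. I claim that $Z_\Pi(\lambda)=\int_\Pi f_+^\lambda$ continues meromorphically, with poles only in $\frac12\mathbb Z$. This is clear for $d=0$. For $d>0$ I use induction and the divergence theorem, with sums running over the facets $\Pi'$ and with constants $c_{\Pi'}$.

If $f$ has no critical point, there is a constant vector $u$ with $\partial_uf=1$. The field $f_+^{\lambda+1}u$ gives
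\[
(\lambda+1)Z_\Pi(\lambda)=\sum c_{\Pi'}Z_{\Pi'}(\lambda+1).
\]
If $f$ has a critical point $z_0$, the field $f_+^{\lambda+1}(z-z_0)$ gives
\[
(d+2\lambda+2)Z_\Pi(\lambda+1)-2f(z_0)(\lambda+1)Z_\Pi(\lambda)=\sum c_{\Pi'}Z_{\Pi'}(\lambda+1).
\]
When $f(z_0)=0$, solve for $Z_\Pi(\lambda+1)$. Otherwise solve for $Z_\Pi(\lambda)$ and iterate. In each case poles arise only in $\frac12\mathbb Z$, and $\lambda\in\frac12\mathbb Z$ means $D\in\mathbb Z$. \hfill$\square$

\smallskip

In particular, the unit ball has volume $\pi^{D/2}/\Gamma(1+D/2)$.

Two limitations should be stated. First, $I$ is never positive when $H$ is infinite-dimensional, as Parisi anticipated. If $x_\perp$ is the component of $x$ orthogonal to $k$ fixed independent vectors, then $I(|x_\perp|^2e^{-|x|^2})=\pi^{D/2}(D-k)/2$. Second, matrices appear here as operators on the space, as they do in \cite{Segre}. I make no claim about Parisi's saddle-point problem for $0\times0$ replica matrices.

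\smallskip

Segre's note closes with two objections to analytic continuation, and both can now be answered:
\begin{itemize}
\item He asked which family of sets should be used. Once the matrices are given, no further choice is needed. The axioms determine the integral of every test function from a single trace and a normalization.
\item He asked why the measures of one family should determine those of other sets. By Theorem \ref{main}, the centred Gaussians determine the integral. Theorem \ref{nonlinear} carries it along nonlinear deformations, and for a positive trace Theorem \ref{borel} measures almost every shift of any bounded Borel condition on finitely many quadrics.
\end{itemize}

\end{document}
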